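\documentclass[conference]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\DeclareMathOperator{\CSP}{CSP}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Fin}{Fin}
\DeclareMathOperator{\Top}{Top}
\DeclareMathOperator{\mv}{move}
\newcommand{\sA}{\mathbb A}
\newcommand{\sB}{\mathbb B}
\newcommand{\sC}{\mathbb C}
\newcommand{\sF}{\mathbb F}
\newcommand{\sP}{\mathbb P}
\newcommand{\sS}{\mathbb S}
\newcommand{\sX}{\mathbb X}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Set}{\mathcal P}

\begin{document}

\title{Universal Templates for Local Consistency\\ over Ramsey Structures}
\author{Claude}
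\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A finite-domain Constraint Satisfaction Problem (CSP) has totally symmetric polymorphisms of all arities precisely when its template is pp-constructible from Horn-SAT. Over infinite domains this fails already for the order of the rationals.

We determine what replaces Horn-SAT for reducts of $\omega$-categorical Ramsey structures: a sequence of lexicographic powers of the rationals whose CSPs are parity games with a bounded number of priorities. Such a reduct has totally symmetric polymorphisms of all arities if, and only if, it is pp-constructible from one of these templates. It is then homomorphically equivalent to a semilattice-invariant structure interpretable in $(\Q;<)$, and it has samples of polynomial size. The same templates are complete for local consistency with finitely many values, at every level. As an application, identities which characterize bounded width in the finite imply tractability for all Ramsey-expandable templates of the Bodirsky-Pinsker conjecture, without any canonicity assumption. The conjecture itself is not settled here.
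\end{abstract}

\section{Introduction}

For a relational structure $\sA$, called the \emph{template}, $\CSP(\sA)$ is the problem of deciding whether a given finite structure maps homomorphically to $\sA$. For finite $\sA$, Bulatov~\cite{Bulatov} and Zhuk~\cite{Zhuk} proved that this problem is in P or NP-complete, and that the identities satisfied by the polymorphisms of $\sA$ decide which. The corresponding statement for infinite templates is open.

\begin{conjecture}[Bodirsky-Pinsker; see~\cite{Book}]\label{conj}
Let $\sA$ be a finite-signature first-order reduct of a finitely bounded homogeneous structure. If $\sA$ does not pp-construct the triangle, then $\CSP(\sA)$ is in P.
\end{conjecture}

The finite dichotomy was preceded by exact descriptions of what individual algorithms can do. The earliest concerns arc consistency. It solves $\CSP(\sA)$ if, and only if, $\sA$ has \emph{totally symmetric} polymorphisms of all arities, i.e., polymorphisms whose value depends only on the set of their arguments~\cite{FV,DP}. These are the templates pp-constructible from Horn-SAT. Local consistency in general was described by Barto and Kozik~\cite{BK}.

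Nagy, Pinsker, and Wrona~\cite{NPW} pointed out how few such results exist within Conjecture~\ref{conj}. They showed that quasi J\'onsson operations imply bounded width for first-order expansions of neoliberal structures of finite duality. Any attempt to go further meets the template
\[
(\Q;\ \{(x,y,z)\mid x>y\ \vee\ x>z\}).
\]
It is preserved by $\min$, and yet it does not have bounded width~\cite{BKara}. A finite instance may require an infinite descending sequence of values, and no local test notices this.

We show that over Ramsey structures, nested descents of this kind are the only new phenomenon. They are captured by the following templates.

\begin{definition}\label{def:P}
Let $d\geq1$. Order $P_d:=\Q^d\cup\{\top\}$ lexicographically, with $\top$ as the greatest element. For $i\in[d]$, write $x\rhd_i y$ if $x=\top$, or if $x,y\in\Q^d$ and
\begin{align*}
(x_1,\dots,x_i)&\geq_{\rm lex}(y_1,\dots,y_i)&&\text{for even $i$,}\\
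(x_1,\dots,x_i)&>_{\rm lex}(y_1,\dots,y_i)&&\text{for odd $i$.}
\end{align*}
The \emph{parity template} $\sP_d$ has domain $P_d$. Its relations are $\rhd_1,\dots,\rhd_d$, the ternary relation $x\geq\min(y,z)$, and the unary relations $\Fin:=\Q^d$ and $\Top:=\{\top\}$.
\end{definition}

We will also use the pseudo-version of a condition introduced by Zhuk~\cite{ZhukS}.

\begin{definition}\label{def:palette}
Consider tuples of variables that consist of $n$ blocks of length $m$. Such a tuple is a \emph{palette} if every variable in it fills at least one entire block. Two palettes are \emph{equivalent} if corresponding blocks contain the same set of variables. An $nm$-ary operation $f$ on the domain of a structure $\sB$ is \emph{pseudo-palette totally symmetric over $\sB$} if for all equivalent palettes $\mathbf z,\mathbf z'$ there are self-embeddings $\alpha,\beta$ of $\sB$ with
\[
\alpha f(\mathbf z)\approx\beta f(\mathbf z').
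\]
\end{definition}

Without $\alpha$ and $\beta$, these identities characterize singleton arc consistency on finite templates~\cite{ZhukS,ZhukU}. By~\cite{Kozik}, they therefore characterize bounded width there.

\subsection{The main result}

The \emph{set structure} $\Set(\sC)$ of a structure $\sC$ has as its elements the non-empty \emph{finite} subsets of $C$. A tuple $(S_1,\dots,S_r)$ belongs to a relation $R$ of $\Set(\sC)$ if $R^{\sC}\cap(S_1\times\dots\times S_r)$ projects onto every $S_i$. Thus a homomorphism to $\Set(\sC)$ is an arc consistent choice of finitely many values for each variable.

Since these sets have unbounded size, it is not evident that $\CSP(\Set(\sC))$ has an $\omega$-categorical template, or even that it is decidable. Our main theorem identifies this problem. It assumes nothing about polymorphisms.

\begin{theorem}\label{thm:main}
Let $\sB$ be an $\omega$-categorical Ramsey structure and let $K\geq1$. Let $\sC$ be a finite-signature structure with domain $B^K$ whose relations are first-order definable in $\sB$. Then there are $d\geq1$ and a pp-power $\sC^\sharp$ of $\sP_d$ such that
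\[
\CSP(\Set(\sC))=\CSP(\sC^\sharp).
\]
\end{theorem}

Call $\sA$ a \emph{Ramsey template} if it is a finite-signature first-order reduct of an $\omega$-categorical Ramsey structure. The case $K=1$ gives the infinite counterpart of the description of arc consistency.

\begin{corollary}\label{cor:ts}
For a Ramsey template $\sA$, the following are equivalent.
\begin{enumerate}
\item $\sA$ has totally symmetric polymorphisms of all arities.
\item $\sA$ is homomorphically equivalent to a pp-power of some $\sP_d$.
\item $\sA$ is homomorphically equivalent to a structure which is interpretable in $(\Q;<)$ and has a semilattice polymorphism.
\item There are finite structures $\sS_1,\sS_2,\dots$, with $\sS_n$ computable in time polynomial in $n$, such that an instance with at most $n$ variables maps to $\sA$ if, and only if, arc consistency with template $\sS_n$ accepts it.
\end{enumerate}
\end{corollary}

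In particular, a purely algebraic condition forces the template to be built from the order of the rationals, up to homomorphic equivalence.

For higher levels, recall that $\sA$ has bounded width if, for some $K$, every instance with a $K$-strategy has a solution. We say that $\sA$ has \emph{bounded finitary width} if, for some $K$, every instance with a \emph{finite} $K$-strategy has a solution. Strategies and local reductions are defined in Section~\ref{sec:prelim}. Bounded width implies bounded finitary width, and the two notions coincide for finite templates.

\begin{corollary}\label{cor:width}
A Ramsey template $\sA$ has bounded finitary width if, and only if, $\CSP(\sA)$ has a local reduction to $\CSP(\sP_d)$ for some $d$. In this case $\CSP(\sA)$ is in P.
\end{corollary}

\begin{corollary}\label{cor:palette}
Let $\sA$ be a Ramsey template which is a first-order reduct of a finitely bounded homogeneous structure $\sB$. Suppose that for all $n,m\geq 1$, the template $\sA$ has a polymorphism with $n$ blocks of length $m$ which is pseudo-palette totally symmetric over $\sB$. Then $\sA$ has bounded finitary width, and $\CSP(\sA)$ is in P.
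\end{corollary}

\begin{example}
The template $(\Q;\ x>y\vee x>z,\ \neq)$ has neither bounded width nor a commutative polymorphism, but Corollary~\ref{cor:palette} applies to it.

Define palettes of rationals, and their equivalence, as for variables. Let $[\mathbf a]$ be the equivalence class of $\mathbf a\in\Q^{nm}$ if $\mathbf a$ is a palette, and $\{\mathbf a\}$ otherwise. Order these countably many classes linearly, so that $\min\mathbf a<\min\mathbf b$ puts $[\mathbf a]$ below $[\mathbf b]$. Embed this order into $\Q$, and let $f(\mathbf a)$ be the image of $[\mathbf a]$. Then $f$ satisfies the identities, and it preserves the ternary relation because $\min$ does. It preserves $\neq$ because equivalent palettes agree on a constant block.
\end{example}

In the finite, arc consistency runs in time polynomial in both the instance and the template. The analogous statement here would solve a well-known open problem.

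\begin{proposition}\label{prop:parity}
Suppose that an algorithm solves the CSPs of all templates within Conjecture~\ref{conj} that have a semilattice polymorphism, in time polynomial in the size of the instance and of the description of the template. Then parity games are in P.

Here a template is described by universal axioms for the age of its ground structure and by quantifier-free definitions of its relations. The statement holds even for binary ground structures whose axioms use three variables.
\end{proposition}

These results fall short of Conjecture~\ref{conj} in three ways. They concern consistency methods only, and say nothing about templates that encode linear equations. We do not derive the identities of Corollary~\ref{cor:palette} from the absence of a hardness construction. Finally, the Ramsey hypothesis is a real restriction, since not every finitely bounded homogeneous structure has an $\omega$-categorical Ramsey expansion~\cite{BHK}.

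\subsection{Related work}

The closest earlier result is due to Bodirsky, Macpherson, and Thapper~\cite{BMT}. They prove that totally symmetric polymorphisms imply tractability \emph{provided that} the template can be sampled efficiently. Corollary~\ref{cor:ts} shows that for Ramsey templates, suitable samples always exist, and it explains where they come from. Sampling is studied further, mainly for temporal templates, in~\cite{Mottet,Sampling}. The descriptive complexity of temporal CSPs was classified in~\cite{BR}.

Canonical pseudo-totally symmetric polymorphisms imply bounded width~\cite{MNPW}. Corollary~\ref{cor:palette} uses weaker identities and no canonicity, at the price of a stronger algorithm. Unlike~\cite{NPW}, it covers semilattice operations and puts no transitivity or duality condition on the ground structure. We do not claim that it implies the width bound proved there.

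Several ingredients of the proof are borrowed. The set structure is from~\cite{FV}. The values of $\sP_d$ are the progress measures of parity games~\cite{EJ,Jurdzinski}, and the link between positional strategies and ordered monotone graphs is developed in~\cite{Ohlmann}. Extreme amenability has been used to obtain invariant objects in~\cite{BPT,KKOT}; we apply it to a certificate that no finite arc consistent choice exists. Conditions on infinite words that exclude descent in an ordered domain appear in~\cite{DD}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Relational structures and permutation groups}

All structures are countable and relational, and $[n]:=\{1,\dots,n\}$. A structure $\sB$ is \emph{$\omega$-categorical} if $\Aut(\sB)$ has finitely many orbits of $n$-tuples for every $n$. It is \emph{homogeneous} if every isomorphism between finite substructures extends to an automorphism. It is \emph{finitely bounded} if its signature is finite and the finite structures embedding into it are those which omit finitely many finite \emph{bounds}.

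We call $\sB$ \emph{Ramsey} if $\Aut(\sB)$, with the topology of pointwise convergence, is extremely amenable: each of its continuous actions on a non-empty compact Hausdorff space has a fixed point. For homogeneous structures this is equivalent to the Ramsey property for embeddings~\cite{KPT}.

A \emph{pp-power} of $\sP$ is a structure on $P^N$ whose relations, read as relations on $P$, have primitive positive (pp) definitions in $\sP$. The structures \emph{pp-constructible} from $\sP$ are those homomorphically equivalent to a pp-power of $\sP$~\cite{BOP}. We use the standard fact that two $\omega$-categorical structures with the same CSP are homomorphically equivalent~\cite{Book}.

\subsection{Constraint satisfaction problems and bounded width}

An \emph{instance} is a finite structure $\sX$ in the signature of the template. Its elements are \emph{variables}. A \emph{constraint} is a pair $(R;x_1,\dots,x_r)$ with $(x_1,\dots,x_r)\in R^{\sX}$. For a finite template $\sS$, arc consistency accepts $\sX$ precisely when $\sX\to\Set(\sS)$~\cite{FV}.

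\begin{definition}\label{def:strategy}
Let $K$ be at least the maximal arity of $\sA$. A \emph{$K$-strategy} for $\sX$ is a family of non-empty sets $H_u\subseteq A^K$, for $u\in X^K$, such that:
\begin{enumerate}
\item for $a\in H_u$, the assignment $u_i\mapsto a_i$ is a well-defined partial homomorphism from $\sX$ to $\sA$;
\item for all $u,u'\in X^K$ and $a\in H_u$, there is $a'\in H_{u'}$ with $a_i=a'_j$ whenever $u_i=u'_j$.
\end{enumerate}
The strategy is \emph{finite} if all the sets $H_u$ are finite.
\end{definition}

For a shorter tuple $v$, let $H_v$ be the projection of $H_u$ onto $v$, where $u$ is any $K$-tuple containing the entries of $v$. By~(2), the choice of $u$ does not matter. For $\omega$-categorical templates, bounded width as defined in the introduction is equivalent to solvability in Datalog~\cite{BD}.

\begin{definition}
A \emph{local reduction} from $\CSP(\sA)$ to $\CSP(\sP)$ consists of a number $m$, a finite set $\Lambda$, and quantifier-free positive formulas $\phi_{R,\lambda}$, one for each $r$-ary symbol $R$ of $\sP$ and each $\lambda\in\Lambda^r$. Equality and the constant \emph{false} are allowed in these formulas.

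It maps $\sX$ to the instance $I(\sX)$ on $X^m\times\Lambda$ in which $R((u_1,\lambda_1),\dots,(u_r,\lambda_r))$ holds exactly when $\sX\models\phi_{R,\lambda}(u_1,\dots,u_r)$. We require that $\sX\to\sA$ if, and only if, $I(\sX)\to\sP$.
\end{definition}

\subsection{Polymorphisms and parity games}

A \emph{polymorphism} of $\sA$ is a homomorphism from a finite power of $\sA$ to $\sA$.

The operation $\min$ is a polymorphism of $\sP_d$. For $\rhd_i$, this holds because $x\rhd_i y\geq y'$ implies $x\rhd_i y'$. For the other relations it is immediate. Also, the relation $x\geq\min(z_1,\dots,z_n)$ is pp-definable in $\sP_d$ for every $n\geq0$, where the empty minimum is $\top$.

A \emph{parity game} is played by Spoiler and Duplicator on a finite directed graph whose edges carry priorities in $[d]$. The owner of the current vertex chooses an outgoing edge, and loses if there is none. Duplicator wins an infinite play if the least priority occurring infinitely often is even.

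A map $\mu$ from the vertices to $P_d$ \emph{respects} an edge $(v,w)$ of priority $i$ if $\mu(v)\rhd_i\mu(w)$. It is a \emph{progress measure} if it respects every edge leaving a vertex of Spoiler, and at least one edge leaving each vertex $v$ of Duplicator with $\mu(v)\neq\top$. The following fact is well known~\cite{EJ,Jurdzinski}; a proof is in the appendix.

\begin{lemma}\label{lem:measure}
If $\mu$ is a progress measure and $\mu(v)\neq\top$, then Duplicator wins from $v$. Some progress measure differs from $\top$ at every vertex from which she wins.
\end{lemma}

\section{Proof of the main result}

Until the end of Section~\ref{sec:proofmain}, fix $\sB$ and $\sC$ as in Theorem~\ref{thm:main}, and put $G:=\Aut(\sB)$. This group acts continuously on $C$ by automorphisms of $\sC$, with finitely many orbits of $r$-tuples for each $r$. All orbits below are $G$-orbits. For an orbit $T$ of $r$-tuples, $T_i$ and $T_{ij}$ denote its projections onto the coordinate $i$ and onto the coordinates $(i,j)$. These are again orbits.

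\subsection{The descent game}

Let $\Sigma$ be the finite set of orbits of pairs. For a non-empty word $w=e_1\cdots e_n$ over $\Sigma$, let $[w]$ be the relational composition $e_1\circ\dots\circ e_n$.

\begin{definition}
An infinite word over $\Sigma$ is a \emph{descent} if it factors as $w_0w_1w_2\cdots$ such that $[w_1]=[w_2]=\cdots$ is a transitive and irreflexive relation.
\end{definition}

\begin{definition}\label{def:game}
The \emph{descent game} on an instance $\sX$ has positions $(x,O)$, where $x\in X$ and $O$ is an orbit of elements of $C$. One round proceeds as follows.
\begin{enumerate}
\item Spoiler chooses a constraint $(R;x_1,\dots,x_r)$ and an index $i$ with $x_i=x$.
\item Duplicator chooses an orbit $T\subseteq R^{\sC}$ with $T_i=O$.
\item Spoiler chooses $j\in[r]$. The letter $T_{ij}$ is recorded, and the next position is $(x_j,T_j)$.
\end{enumerate}
A player who cannot move loses. Spoiler wins an infinite play if the recorded word is a descent.
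\end{definition}

\begin{lemma}\label{lem:sound}
If $\sX\to\Set(\sC)$, then for every $x\in X$ there is an orbit $O$ such that Duplicator wins from $(x,O)$.
\end{lemma}

\begin{proof}
Let $h$ be a homomorphism. Duplicator starts with the orbit of some element of $h(x)$. At every position $(y,O)$ she keeps an element $a\in h(y)\cap O$.

When Spoiler chooses $(R;x_1,\dots,x_r)$ and $i$, she picks $c\in R^{\sC}\cap\prod_jh(x_j)$ with $c_i=a$ and plays the orbit of $c$. After Spoiler has chosen $j$, she keeps $c_j$. She is therefore never stuck. The kept elements come from a finite set, and any two consecutive ones are related by the recorded letter.

Suppose that the recorded word is a descent, with the relation $D=[w_1]$. Let $b_n$ be the element kept at the beginning of $w_n$, for $n\geq1$. Then $(b_n,b_{n+1})\in D$, so $(b_n,b_{n'})\in D$ for all $n<n'$ by transitivity. Two of the $b_n$ are equal, contradicting irreflexivity.
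\end{proof}

\subsection{Invariant rankings}

The converse of Lemma~\ref{lem:sound} is the only place where we use the Ramsey property. Fix an instance $\sX$, and let $G$ act on $X\times C$ through the second coordinate.

A \emph{move} is a constraint $(R;x_1,\dots,x_r)$ together with an index $i\in[r]$. It is \emph{available} at $(x,a)$ if $x_i=x$. A \emph{response} to it at $(x,a)$ is a tuple $c\in R^{\sC}$ with $c_i=a$. The \emph{entries} of this response are the pairs $(x_j,c_j)$.

Call $W\subseteq X\times C$ \emph{closed} if every move available at an element of $W$ has a response there with all entries in $W$. Unions of closed sets are closed. Homomorphisms $\sX\to\Set(\sC)$ correspond to finite closed sets that meet $\{x\}\times C$ for every $x\in X$.

Let $Z$ be the union of all finite closed sets, and put $Y:=(X\times C)\setminus Z$. Both sets are $G$-invariant.

\begin{lemma}\label{lem:rank}
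There are a $G$-invariant linear order $\prec$ on $Y$ and a $G$-invariant assignment of an available move $\mv(y)$ to each $y\in Y$ such that every response to $\mv(y)$ at $y$ has an entry $y'\in Y$ with $y'\prec y$.
\end{lemma}

\begin{proof}
Every non-empty finite $W\subseteq Y$ has an element $y$, and a move available at $y$, with the following property:
\begin{equation}\label{eq:star}
\text{no response has all its entries in $W\cup Z$.}\tag{$*$}
\end{equation}
Otherwise, choose such a response for every element of $W$ and every move available there. The finitely many entries from $Z$ that occur in these responses lie in a finite closed set $W'$. Then $W\cup W'$ is finite and closed, so $W\subseteq Z$, a contradiction.

In particular, some move is available at every element of $Y$. Let $\Omega$ be the space of pairs $(\prec,\mv)$ consisting of a linear order on $Y$ and an assignment of available moves. There are only finitely many moves, so $\Omega$ is compact in the product topology. The group $G$ acts continuously on it.

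For $y\in Y$, a move $\nu$ available at $y$, and a response $c$ to $\nu$ at $y$, consider the condition
\begin{quote}
if $\mv(y)=\nu$, then $c$ has an entry $y'\in Y$ with $y'\prec y$.
\end{quote}
It defines a clopen subset of $\Omega$, and $G$ permutes these subsets.

We show that any finitely many of the conditions can be satisfied. Let $F\subseteq Y$ be finite and contain all elements of $Y$ that they mention. Enumerate $F$ as $y_1,y_2,\dots$, choosing $y_n$ and $\mv(y_n)$ by~\eqref{eq:star} for the set $W=F\setminus\{y_1,\dots,y_{n-1}\}$. Order $F$ by this enumeration, and extend the order and the assignment to $Y$ arbitrarily.

A response to $\mv(y_n)$ occurring in one of our conditions has all its entries in $F\cup Z$. By~\eqref{eq:star}, one of these entries is among $y_1,\dots,y_{n-1}$. So the chosen conditions hold.

By compactness, the pairs satisfying all the conditions form a non-empty compact $G$-invariant subset of $\Omega$. Since $G$ is extremely amenable, this subset contains a fixed point.
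\end{proof}

\begin{lemma}\label{lem:complete}
If $\sX\not\to\Set(\sC)$, then there is $x\in X$ such that Spoiler wins from $(x,O)$ for every orbit $O$.
\end{lemma}

\begin{proof}
If $Z$ met every set $\{x\}\times C$, then a finite union of finite closed sets would yield a homomorphism to $\Set(\sC)$. Hence $\{x\}\times C\subseteq Y$ for some $x$. Take $\prec$ and $\mv$ from Lemma~\ref{lem:rank}.

Spoiler keeps the play in positions $(y,O)$ with $\{y\}\times O\subseteq Y$. In such a position he plays $\mv(y,a)$ for $a\in O$. By invariance, this move does not depend on $a$.

Suppose Duplicator answers with $T$, and let $c\in T$. By Lemma~\ref{lem:rank} there is $j$ such that $(x_j,c_j)\in Y$ and $(x_j,c_j)\prec(y,c_i)$. By invariance, the same $j$ works for all $c\in T$, and Spoiler chooses it. Thus he is never stuck. Moreover, the letter $e$ recorded on passing from a variable $y$ to a variable $y'$ satisfies
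\[
(a,b)\in e\ \Longrightarrow\ (y',b)\prec(y,a).
\]

In an infinite play, some variable $y$ is visited infinitely often. Colour each pair of visits to $y$ by the relation $[w]$, where $w$ is the word recorded between them. The colours are $G$-invariant binary relations, so there are finitely many of them. By Ramsey's theorem, there is an infinite set of visits all of whose pairs have the same colour $D$.

Then $D\circ D=D$, so $D$ is transitive. Also, $(a,b)\in D$ implies $(y,b)\prec(y,a)$, so $D$ is irreflexive. Hence the recorded word is a descent.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proofmain}

It remains to express the descent game by pp-formulas over a parity template.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The map $w\mapsto[w]$ is a homomorphism from $\Sigma^+$ to the finite semigroup of $G$-invariant binary relations on $C$. Hence each language $L_D:=\{w\mid[w]=D\}$ is regular. The set of descents is the finite union of the languages $\Sigma^*L_D^\omega$ over all transitive irreflexive $D$, so it is $\omega$-regular.

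Every $\omega$-regular language, and its complement, is recognized by a deterministic parity automaton~\cite{Thomas}. We therefore obtain a finite set of states $Q$, an initial state $q_0$, an even number $d$, and maps
\[
\delta\colon Q\times\Sigma\to Q,\qquad\pi\colon Q\times\Sigma\to[d]
\]
with the following property. An infinite word is not a descent if, and only if, the least priority occurring infinitely often in its run is even. These data depend only on $\sC$ and $G$.

An element $\mathbf x$ of $\sC^\sharp$ is a tuple $(x_{O,q})$ of elements of $P_d$, indexed by the orbits $O$ of elements of $C$ and the states $q\in Q$. For an $r$-ary symbol $R$, let $(\mathbf x^1,\dots,\mathbf x^r)\in R^{\sC^\sharp}$ if the following hold for all $i\in[r]$.
\begin{enumerate}
\item[(a)] There is $z\in\Fin$ with $z\geq\min_Ox^i_{O,q_0}$.
\item[(b)] For all $O$ and $q$, there are elements $z_T$, indexed by the orbits $T\subseteq R^{\sC}$ with $T_i=O$, such that $x^i_{O,q}\geq\min_Tz_T$ and
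\[
z_T\ \rhd_{\pi(q,T_{ij})}\ x^j_{T_j,\,\delta(q,T_{ij})}
\quad\text{for all $T$ and all $j\in[r]$.}
\]
\end{enumerate}
These conditions form a pp-formula over $\sP_d$, so $\sC^\sharp$ is a pp-power of $\sP_d$.

Let $\sX$ be an instance. A variable occurring in no constraint affects neither problem, so we assume that there is none. Form the following parity game, where $\nu$ stands for a move $((R;x_1,\dots,x_r),i)$.
\begin{itemize}
\item Spoiler's vertex $(x,O,q)$ has an edge of priority $d$ to $(\nu,O,q)$ for every move $\nu$ with $x_i=x$.
\item Duplicator's vertex $(\nu,O,q)$ has an edge of priority $d$ to $(\nu,O,T,q)$ for every orbit $T\subseteq R^{\sC}$ with $T_i=O$.
\item Spoiler's vertex $(\nu,O,T,q)$ has an edge of priority $\pi(q,T_{ij})$ to $(x_j,T_j,\delta(q,T_{ij}))$ for every $j\in[r]$.
\end{itemize}
This is the descent game with the automaton reading the recorded word. The extra edges of priority $d$ do not change the least priority occurring infinitely often. So Duplicator wins from $(x,O,q_0)$ exactly when she wins the descent game from $(x,O)$.

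Since $d$ is even, $\rhd_d$ is the order $\geq$. Hence every progress measure $\mu$ gives an assignment $x_{O,q}:=\mu(x,O,q)$ satisfying~(b) at every constraint, with the witnesses $z_T:=\mu(\nu,O,T,q)$.

Conversely, an assignment satisfying~(b) at every constraint extends to a progress measure. Put $\mu(\nu,O,q):=x_{O,q}$, where $x$ is the variable $x_i$ of $\nu$, and put $\mu(\nu,O,T,q):=z_T$.

Condition~(a) says that for every variable $x$, some $x_{O,q_0}$ differs from $\top$. By Lemma~\ref{lem:measure}, therefore, $\sX\to\sC^\sharp$ if, and only if, for every $x$ there is $O$ such that Duplicator wins the descent game from $(x,O)$. By Lemmas~\ref{lem:sound} and~\ref{lem:complete}, this is equivalent to $\sX\to\Set(\sC)$.
\end{proof}

\subsection{Totally symmetric operations}

\begin{proof}[Proof of Corollary~\ref{cor:ts}]
Consider the auxiliary statement
\begin{equation}\label{eq:dagger}
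\CSP(\sA)=\CSP(\Set(\sA)).\tag{$\dagger$}
\end{equation}
It implies~(2), by Theorem~\ref{thm:main} and the $\omega$-categoricity of $\sA$ and $\sA^\sharp$. Since $a\mapsto\{a\}$ is a homomorphism $\sA\to\Set(\sA)$, proving~\eqref{eq:dagger} amounts to showing that $\sX\to\Set(\sA)$ implies $\sX\to\sA$.

(1)$\Rightarrow$\eqref{eq:dagger}. This is the argument of~\cite{FV}. Let $h\colon\sX\to\Set(\sA)$. For each constraint $(R;x_1,\dots,x_r)$, list the finite set $R^{\sA}\cap\prod_jh(x_j)$. Using repetitions, make all the lists equally long, and apply a totally symmetric polymorphism $f$ of that arity to them. In coordinate $j$, the result is the value of $f$ on the set $h(x_j)$. These values form a solution.

(2)$\Rightarrow$(3). A pp-power of $\sP_d$ is interpretable in $(\Q;<)$ and is preserved by coordinatewise $\min$.

(3)$\Rightarrow$(1). Iterating a semilattice operation gives totally symmetric operations of all arities. They transfer along a homomorphic equivalence by composition with the two homomorphisms.

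(2)$\Rightarrow$(4). Let $\sA$ be equivalent to a pp-power $\sA'$ with domain $P_d^N$. Let $\sS_n$ be the substructure of $\sA'$ induced on $([nN]^d\cup\{\top\})^N$. It has polynomial size. Its relations are computed from the order types of tuples using a fixed finite table.

Applying an automorphism of $(\Q;<)$ in each of the $d$ coordinates is an automorphism of $\sP_d$. In this way, any $n$ elements of $\sA'$ can be moved into $\sS_n$. So an instance with at most $n$ variables maps to $\sA$ exactly when it maps to $\sS_n$. As $\sS_n$ is closed under $\min$, arc consistency decides the latter.

(4)$\Rightarrow$\eqref{eq:dagger}. If $\sX\to\Set(\sA)$, then $\sX\to\Set(\sF)$ for a finite substructure $\sF$ of $\sA$. Let $n\geq\max(|X|,|F|)$. Since $\sF\to\sA$, we have $\sF\to\Set(\sS_n)$. Therefore
\[
\sX\to\Set(\sF)\to\Set(\Set(\sS_n))\to\Set(\sS_n),
\]
where the last homomorphism takes unions. So arc consistency accepts $\sX$, and $\sX\to\sA$.
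\end{proof}

\subsection{Finite strategies}

For a structure $\sX$ in the signature of $\sA$, let $\sX^{[K]}$ be the following structure on $X^K$. It has a unary relation for every atomic formula in $K$ variables, equalities included, consisting of the tuples that satisfy the formula. For each $\rho\subseteq[K]^2$, it also has the binary relation
\[
\{(u,u')\mid u_i=u'_j\text{ for all }(i,j)\in\rho\}.
\]
Comparing the definitions shows that finite $K$-strategies for $\sX$ are exactly the homomorphisms $\sX^{[K]}\to\Set(\sA^{[K]})$.

\begin{proof}[Proof of Corollary~\ref{cor:width}]
Suppose that every instance with a finite $K$-strategy has a solution. Every solution yields such a strategy. Applying Theorem~\ref{thm:main} to $\sC=\sA^{[K]}$, we get
\[
\sX\to\sA\iff\sX^{[K]}\to\sC^\sharp .
\]
Replace each constraint of $\sX^{[K]}$ by its defining pp-formula over $\sP_d$. This gives an instance of $\CSP(\sP_d)$ with boundedly many variables for each element and each constraint of $\sX^{[K]}$.

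All constraints of $\sX^{[K]}$ are unary or binary. So the new variables can be indexed by $X^{2K}\times\Lambda$ for a fixed finite $\Lambda$, with unused indices left unconstrained. Whether a given constraint is present is a positive quantifier-free condition on its indices. Thus we have a local reduction.

The problem $\CSP(\sP_d)$ is in P, by the argument for (2)$\Rightarrow$(4) above. Hence so is $\CSP(\sA)$.

Conversely, let $I$ be a local reduction with parameters $m$ and $\Lambda$. Let $K$ be at least $3m$ and at least the maximal arity of $\sA$, and let $H$ be a finite $K$-strategy for $\sX$. The values used by $H$ induce a finite substructure $\sF$ of $\sA$. Since $\sF\to\sA$, there is a homomorphism $g\colon I(\sF)\to\sP_d$. Define
\[
s(u,\lambda):=\min\{g(a,\lambda)\mid a\in H_u\}.
\]
Consider a constraint of $I(\sX)$ on $(u_1,\lambda_1),\dots,(u_r,\lambda_r)$, so that $r\leq3$. Every $(a_1,\dots,a_r)\in H_{u_1\cdots u_r}$ is a partial homomorphism, and so it preserves positive quantifier-free formulas. Hence the tuple $(g(a_1,\lambda_1),\dots,g(a_r,\lambda_r))$ satisfies the constraint.

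The coordinatewise minimum of these finitely many tuples also satisfies it. As $H_{u_1\cdots u_r}$ projects onto each $H_{u_i}$, this minimum is $(s(u_1,\lambda_1),\dots,s(u_r,\lambda_r))$. Thus $s$ is a homomorphism $I(\sX)\to\sP_d$, and $\sX\to\sA$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:palette}]
Choose $k\geq3$ larger than the arities of $\sA$ and $\sB$ and than the sizes of the bounds of $\sB$. Let $H$ be a finite $2k$-strategy for $\sX$. We show that $\sX\to\sA$.

Let $J$ be the finite set of pairs $(w,b)$ with $w\in X^k$ and $b\in H_w$. For $u\in X^k$, put
\[
H_u^{w,b}:=\{a\mid(a,b)\in H_{uw}\}.
\]
This is a non-empty subset of $H_u$. Let $f$ be a polymorphism as in the hypothesis, with blocks indexed by $J$ and of length $m\geq\max_u|H_u|$.

A \emph{listing} for $u$ fills each block $(w,b)$ with the elements of $H_u^{w,b}$, using each at least once. Since $H_u^{u,a}=\{a\}$, every element of $H_u$ fills an entire block. If we regard the elements of $H_u$ as variables, all listings for $u$ are therefore equivalent palettes.

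Applying $f$ coordinatewise to a listing gives a tuple in $A^k$. By the identities, its quantifier-free type in $\sB$ does not depend on the listing. Call this type $t_u$.

Let $\sigma\colon[k]\to[k]$. Item~(2) of Definition~\ref{def:strategy} gives
\[
H_{u\circ\sigma}^{w,b}=\{a\circ\sigma\mid a\in H_u^{w,b}\}.
\]
So composing a listing for $u$ with $\sigma$ yields a listing for $u\circ\sigma$. Hence $t_{u\circ\sigma}$ is the type that $t_u$ induces along $\sigma$. In other words, the types $t_u$ are compatible with one another.

Write $x\sim y$ if these types declare $x$ and $y$ equal. This is an equivalence relation because $k\geq3$. As $k$ exceeds the arities of $\sB$, the types define a structure in the signature of $\sB$ on $X/{\sim}$. Each of its substructures with at most $k$ elements embeds into $\sB$. So it omits all the bounds, and it embeds into $\sB$ itself. We obtain a map $s\colon X\to A$ such that $s(u)$ has type $t_u$ for all $u\in X^k$.

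Finally, take a constraint, and a tuple $u\in X^k$ containing its variables. Every member of $H_u$ satisfies the constraint. Since $f$ is a polymorphism, so does some tuple of type $t_u$. By homogeneity, the relations of $\sA$ are unions of quantifier-free types of $\sB$. Hence $s$ satisfies the constraint.

Thus $\sA$ has bounded finitary width, and Corollary~\ref{cor:width} applies.
\end{proof}

\appendix

\section{Omitted Proofs}

\subsection{Proof of Lemma~\ref{lem:measure}}

Let $\mu$ be a progress measure with $\mu(v)\neq\top$. Starting from $v$, Duplicator always chooses a respected edge. Then every edge of the play is respected, the value $\top$ is never reached, and she is never stuck.

Suppose that the least priority $i$ occurring infinitely often is odd. From some point on, the first $i$ coordinates of the measure never increase lexicographically, and they decrease infinitely often. This is impossible, since $\mu$ takes finitely many values.

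For the second statement, parity games are positionally determined~\cite{EJ}. Fix a positional strategy with which Duplicator wins on her whole winning region $W$. Consider the graph on $W$ formed by her chosen edges and all of Spoiler's edges. On every cycle of this graph, the least priority is even.

For $v\in W$ and odd $i$, let $\mu_i(v)$ be the largest number of edges of priority $i$ on a walk from $v$ that uses only priorities at least $i$. This number is finite by the property of cycles. Put $\mu_i(v):=0$ for even $i$. Let $\mu(v):=(\mu_1(v),\dots,\mu_d(v))$ for $v\in W$, and $\mu(v):=\top$ otherwise.

An edge $(v,w)$ of priority $j$ in our graph satisfies $\mu_i(v)\geq\mu_i(w)$ for all $i\leq j$, and the inequality for $i=j$ is strict when $j$ is odd. So the edge is respected, and $\mu$ is a progress measure. \qed

\subsection{Proof of Proposition~\ref{prop:parity}}

Let $E_i$ be the equivalence relation on $P_d$ under which two tuples are equivalent if their first $i$ coordinates agree, and $\top$ forms a class of its own. The structure $(P_d;<,E_1,\dots,E_d,\Top)$ is homogeneous, being an iterated lexicographic product of $(\Q;<)$ with a greatest element added.

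Its age is axiomatized by $O(d)$ universal sentences in three variables. They state that:
\begin{itemize}
\item $<$ is a linear order;
\item the $E_i$ are nested equivalence relations with convex classes, and $E_d$ is equality;
\item an element of $\Top$ is greatest and is alone in its classes.
\end{itemize}
Every relation of $\sP_d$ has a quantifier-free definition of constant size in this structure, and $\min$ is a semilattice polymorphism of $\sP_d$.

Now let a parity game with priorities in $[d]$ and a vertex $v_0$ be given. After renumbering the priorities, we may assume that $d$ is at most twice the number of edges. Take a variable for every vertex and a variable $z_e$ for every edge $e$, and impose the following constraints.
\begin{itemize}
\item $z_e\rhd_iw$ for every edge $e=(v,w)$ of priority $i$.
\item $v\geq z_e$ for every edge $e$ leaving a vertex $v$ of Spoiler.
\item $v\geq\min_ez_e$ for every vertex $v$ of Duplicator, where $e$ ranges over the edges leaving $v$. This is expressed by ternary constraints and auxiliary variables.
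\item $\Fin(v_0)$.
\end{itemize}
Since $v\geq z\rhd_iw$ implies $v\rhd_iw$, every solution restricts to a progress measure with $\mu(v_0)\neq\top$. Conversely, such a measure extends to a solution: put $z_e:=\mu(v)$ if $e=(v,w)$ is respected, and $z_e:=\top$ otherwise.

By Lemma~\ref{lem:measure}, the instance is satisfiable exactly when Duplicator wins from $v_0$. Both the instance and the description of $\sP_d$ are computable from the game in polynomial time. \qed

\end{document}
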